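\documentclass{amsart}
\usepackage{amssymb,amscd}

\newcommand{\sma}{\wedge}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\oA}{\mathcal{A}}
\newcommand{\oB}{\mathcal{B}}
\newcommand{\oD}{\mathcal{D}}
\newcommand{\oE}{\mathcal{E}}
\newcommand{\oU}{\mathcal{U}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\bs}{\backslash}
\newcommand{\term}[1]{\textit{#1}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Disk}{Disk}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
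\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cons}[equation]{Construction}
\newtheorem{conv}[equation]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{The norm conjectures for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blumberg, Hill, and Mandell used factorization homology to define a
norm $N_H^G$ for every closed subgroup $H$ of a compact Lie group $G$,
identified it when $G$ is the circle, and conjectured its main
properties in general. We prove that their norm is homotopy invariant,
monoidal, and transitive, and that on commutative rings it is left
adjoint to restriction. We also give a multiplicative double coset
formula for its geometric fixed points at every closed subgroup, and
we prove and extend the formulas that they predicted for normal
subgroups and for the absolute norm.
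\end{abstract}

\maketitle

\section*{Introduction}

For a finite group $G$, the Hill--Hopkins--Ravenel norm $N_H^G$
\cite{HHR} is used through a short list of properties. It has a left
derived functor, it is monoidal and transitive, it is left adjoint to
restriction on commutative rings, and its geometric fixed points are
given by a double coset formula.

When $G$ is a compact Lie group and $H$ has positive codimension, a
smash product indexed on $G/H$ only makes sense for an input with a
multiplication. For the circle group, such a norm was built from the
cyclic bar construction in \cite{ABGHLM}. For $O(2)$,
Angelini-Knoll, Gerhardt, and Hill \cite{AGH} constructed a norm and
proved a double coset formula for it, observing that no general formula
of this kind was known. For commutative rings there is always a left
adjoint to restriction; see \cite{BDS,HH} for results on its
geometric fixed points.

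Blumberg, Hill, and Mandell \cite{BHM} gave a definition for all
$H<G$. Its input is an $H$-spectrum with an action of the little disks
operad $\oD_V$ of the representation $V=T_{eH}G/H$, and its output is
a point-set model of factorization homology over $G/H$. They proved
that for the circle it recovers the norm of \cite{ABGHLM}. They stated
homotopy invariance for trivial $H$, conditionally on unpublished work,
and left the other properties on the list as conjectures. Norms of
finite index have since been constructed $\infty$-categorically by
Hilman, Juran, and Stewart \cite{HJS}, who announce future work of the
last two authors on an $\infty$-categorical form of the conjectures.
Genuine equivariant factorization homology has been developed for
finite groups by Horev \cite{Horev} and Zou \cite{Zou}, and relative to
the finite subgroups of a compact Lie group by Miladinovi\'c (see
\cite{Mil}).

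This paper proves the conjectures for the point-set norm of
\cite{BHM}, for all $G$ and $H$. Theorem~\ref{thm:hi} shows that
$N_H^G$ preserves weak equivalences between algebras whose underlying
spectra are flat, a class that includes the cofibrant commutative
rings (Conjecture~4.2 of \cite{BHM}). Theorem~\ref{thm:compare} gives
monoidality and transitivity (Conjectures~4.8, 4.10, and 4.11). Here we
obtain more than was asked: the comparison maps are equivariant
homotopy equivalences for every input, as the maps in the circle
theorem \cite[5.1]{BHM} are. Theorem~\ref{thm:com} identifies the norm
of a cofibrant commutative ring with the left adjoint of restriction
(Conjectures~2.4 and 4.5).

For geometric fixed points, Theorem~\ref{thm:dcf} gives a formula at
every closed subgroup $K<G$:
\[
\Phi^K N_H^G X\simeq
\hocolim_{U\in\Disk_K(G/H)}\
\bigwedge_{KgH\in K\bs\pi_0U}\Phi^{H\cap g^{-1}Kg}X .
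\]
The colimit is over $K$-invariant finite disjoint unions of small
balls in $G/H$, and $gH$ runs over their centers modulo $K$.
Theorem~\ref{thm:weyl} refines this, for a large class of subgroups, to
an equivalence of genuine spectra for the Weyl group $W_G(K)$. The
class contains the normal subgroups (Conjecture~4.6) and, when $H$ is
trivial, all subgroups (Conjectures~2.5 and 2.7). It also contains the
connected subgroups, for which we find
\[
\Phi^K N_H^G X\simeq\bigwedge_{(L)}N_{W_H(L)}^{W_G(K)}\Phi^L X ,
\]
where $L$ runs over the $H$-conjugacy classes of subgroups of $H$ that
are conjugate to $K$ in $G$. The one remaining conjecture,
\cite[2.8]{BHM}, concerns a finite subgroup $K$ and an iterated
factorization homology. We show that
$\Phi^KN_e^GX\simeq\int_{K\bs G}X$ for all finite $K$. This proves the
iterated formula provided that its inner term is read as a varying
system of coefficients; Remark~\ref{rem:iterated} explains why some
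such reading is needed.

In place of the cardinality filtration proposed in \cite{BHM}, we use
descent. A configuration of points fixed by $K$ is a finite
$K$-invariant set, so it lies in an invariant union of balls, and over
such a union factorization homology is a norm of finite index. This is
an equivariant form of the descent argument of Lurie
\cite[\S5.5]{Lurie} and Ayala--Francis \cite{AF}. To write down
comparison maps, we replace the embedding spaces of $G/H$ by finite
dimensional spaces of exponential disks, extending a device used for
the circle in \cite[\S5]{BHM}.

Nothing below depends on the unpublished work cited in \cite{BHM}. We
take definitions from that paper, and we use one of its theorems, in
Corollary~\ref{cor:circle} only. We do not address higher coherences
among the transitivity equivalences.

\section{Flat spectra and geometric fixed points}\label{sec:flat}

This section assembles the stable homotopy theory that we need. The
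results are variants of those in \cite[App.~B]{HHR}, \cite{BDS}, and
\cite{BM}. We include proofs because we need a class of spectra
containing the cofibrant commutative rings, and a model of geometric
fixed points that is homotopically correct on all of it.

\begin{conv}
Groups are compact Lie groups, subgroups are closed, and $K_0$ denotes
the identity component of $K$. A \term{$G$-spectrum} is an orthogonal
spectrum with a $G$-action, evaluated on representations in the usual
way. Weak equivalences are those of a complete universe, so we omit the
point-set change of universe functors that appear in \cite{BHM}.
Homotopy equivalences and h-cofibrations are always equivariant and are
meant in the point-set sense. A simplicial object is \term{proper} if
its latching maps are h-cofibrations. A levelwise homotopy equivalence
of proper simplicial objects realizes to a homotopy equivalence, and an
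objectwise homotopy equivalence of diagrams induces one on homotopy
colimits.
\end{conv}

Let $\LL(E,E')$ be the space of linear isometric embeddings and
$\mathbf O(E,E')$ the Thom space of the bundle of orthogonal
complements over it. For a closed smooth $G\times O(m)$-manifold $A$,
put $\bS_A=\mathbf O(\bR^m,-)\sma_{O(m)}A_+$.

\begin{defn}
A \term{flat cell} is an inclusion
$\bS_A\sma\partial I^k_+\to\bS_A\sma I^k_+$. A $G$-spectrum is
\term{flat} if it is a retract of a complex of flat cells, and
\term{admissible} if it is homotopy equivalent to a flat $G$-spectrum.
\end{defn}

Smooth manifolds with compact group actions are equivariant CW
complexes \cite{Illman}, so it would suffice to take $A$ to be an
orbit. Thus these are the $G$-flat spectra of \cite[3.5.7]{Schwede}.
The cells of the standard model structure of \cite{MM} are flat cells.
Inspection of cells shows that flatness is preserved by restriction
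along any homomorphism, by induction, by smash products, and by passage
to the orbits of a normal subgroup. Just as for spaces of CW homotopy
type, admissibility is preserved by retracts, wedges, pushouts and
sequential colimits along h-cofibrations, homotopy colimits, and
realizations of proper simplicial objects. We use three results from
\cite[3.3.10, 3.2.21, 3.5.10]{Schwede}.
\begin{enumerate}
\item[(F1)] A map of $G$-spectra is a weak equivalence if and only if
for all $K<G$ it induces isomorphisms on the groups
$\Phi^K_*Y=\colim_Z\,[S^{*+Z^K},Y(Z)^K]$, where $Z$ runs over the finite
dimensional subrepresentations of a complete $K$-universe.
\item[(F2)] Induction $G_+\sma_K(-)$ preserves weak equivalences.
\item[(F3)] Smashing with a flat $G$-spectrum preserves weak
equivalences.
\end{enumerate}

The next construction adapts the regular representation model of
geometric fixed points for finite groups \cite{SchwedeNotes}.

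\begin{cons}\label{cons:phi}
Let $K$ be normal in $G$; for a general $K$, first restrict to the
normalizer. Let $\oU_K$ be the orthogonal sum of a trivial line
$\bR u_K$, with $|u_K|^2=|\pi_0K|$, and the complement of the $K$-fixed
vectors in a complete $G$-universe. For a $G$-spectrum $Y$ define a
$G/K$-spectrum by
\[
(\Phi^KY)(E)=\colim_{u_K\in Z\subset\oU_K}Y(E\otimes Z)^K ,
\]
with $Z$ running over finite dimensional subrepresentations. The
structure maps use the homeomorphisms $S^E\cong(S^{E\otimes Z})^K$,
$v\mapsto v\otimes u_K$.
\end{cons}

The functor $\Phi^K$ is continuous and lax symmetric monoidal. It
commutes with wedges and with pushouts and colimits of chains along
h-cofibrations. It satisfies $\Phi^K\bS=\bS$ and
$\Phi^K(A_+\sma Y)=A^K_+\sma\Phi^KY$. The following shows that on
admissible spectra it is the derived geometric fixed point functor.

\begin{prop}\label{prop:phi}
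Let $Y$ and $Y'$ be admissible and let $K<J<G$, with $K$ normal in $G$.
\begin{enumerate}
\item There is a natural isomorphism
$\Phi^J_*Y\cong\Phi^{J/K}_*\Phi^KY$.
\item The map from the derived smash product of $\Phi^KY$ and
$\Phi^KY'$ to $\Phi^K(Y\sma Y')$ is a weak equivalence of
$G/K$-spectra.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) we may take $Y$ to be a cell complex. By induction over cells,
the maps in the colimit defining $\Phi^KY$ are closed inclusions.
Hence the right side is the colimit of
$[S^{*+E^J},Y(E\otimes Z)^J]$ over $Z$ and over $J/K$-representations
$E$. We have $(E\otimes Z)^J\cong E^J$, and the representations
$E\otimes Z$ exhaust a complete $J$-universe. For (2), fix $Y'$. By
(1), (F1), and (F3), both sides are exact functors of $Y$ on the
homotopy category, and they preserve wedges. The map is an equivalence
on the generators $Y=\Sigma^\infty_+G/G'$.
\end{proof}

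For $L<K$ of finite index, we write $Y^{\sma K/L}$ for the
Hill--Hopkins--Ravenel norm of an $L$-spectrum $Y$. Its diagonal takes
the following form.

\begin{cons}\label{cons:diag}
The vector $\sum_{x\in K/L}xu_L$ spans the $K$-fixed subspace of
$\Ind_L^K\oU_L$ and has the same length as $u_K$. Choose an equivariant
isometric embedding $\iota\colon\Ind_L^K\oU_L\to\oU_K$ that carries it
to $u_K$. Sending $y\in Y(E\otimes Z)^L$ to the smash product of its
translates, and then applying $\iota$, defines a monoidal natural
transformation
\[
\Delta\colon\Phi^LY\to\Phi^K(Y^{\sma K/L}).
\]
The normalization of $u_K$ is what makes $\Delta$ commute with the
structure maps.
\end{cons}

\begin{prop}\label{prop:diag}
If $Y$ is flat, or admissible, then so is $Y^{\sma K/L}$, and $\Delta$
is a weak equivalence.
\end{prop}

\begin{proof}
We may assume that $Y$ is a cell complex, with cells attached one at a
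time. Let $n=[K:L]$, and let $Y'$ be obtained from $Y$ by attaching
$\bS_A\sma I^k_+$. Filter $Y^{\sma K/L}\to (Y')^{\sma K/L}$ by the
number $j$ of factors that lie in the new cell, as in
\cite[A.3.4]{HHR}. Stage $j$ attaches the wedge, over subsets
$S\subset K/L$ of cardinality $j$, of the pairs
\[
Y^{\sma(K/L-S)}\sma\bS_A^{\sma S}\sma
\bigl((I^k)^S,\partial (I^k)^S\bigr)_+ .
\]
Under the stabilizer of $S$, the first factor is a smash product of
norms of index less than $n$, and the second has the form $\bS_{A'}$.
Flatness follows by induction on $n$.

For $0<j<n$ no subset $S$ is invariant, so these stages do not change
the $K$-fixed points of any level. The last stage changes $\Phi^K$ by
attaching $\Phi^K(\bS_A^{\sma K/L})\sma(I^k,\partial I^k)_+$. Thus
$\Delta$ for $Y'$ is a map of homotopy pushouts, and it suffices to
treat $Y=\bS_A$.

The space $\bS_A(Z)$ is a Thom space over
$T(Z)=\LL(\bR^m,Z)\times_{O(m)}A$. Likewise $\bS_A^{\sma K/L}(Z')$ is a
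Thom space over the subspace $T'(Z')\subset\Map^L(K,T(Z'))$ on which
the $n$ planes are pairwise orthogonal. Let $\oU$ be a complete
$L$-universe and $\oU'=\Ind_L^K\oU$. On homotopy groups, $\Delta$ is
induced by the map of Thom spectra that covers the first arrow in
\[
T(\oU)^L\to T'(\oU')^K\to\Map^L(K,T(\oU'))^K=T(\oU')^L .
\]
The virtual bundle on the middle term pulls back to the one on the
first. The composite is induced by $\oU\subset\oU'$. So it is enough to
see that
\[
\LL(\bR^m,\oU)\to\LL(\bR^m,\oU'),\qquad
\LL(\bR^{mn},\oU')\to\LL(\bR^m,\oU')^n
\]
are homotopy equivalences for the groups $O(m)\times L$ and
$O(m)^n\rtimes K$ respectively. All four spaces have CW homotopy type.
A subgroup that meets $O(m)$, respectively $O(m)^n$, nontrivially has
no fixed points. Any other subgroup embeds in $K$, and its fixed points
are products of spaces of equivariant isometries into a complete
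universe, which are contractible.
\end{proof}

A homomorphism $\alpha\colon K\to\Sigma_n\wr H$ gives an action of $K$
on $\{1,\dots,n\}$ and homomorphisms $\alpha_i\colon K_i\to H$ from the
stabilizers. The restriction $\alpha^*Y^{(n)}$ of the $n$th smash power
of an $H$-spectrum is $\bigwedge_i(\alpha_i^*Y)^{\sma K/K_i}$, where
$i$ runs over representatives of the orbits.

\begin{cor}\label{cor:power}
If the $\alpha_i$ are injective, then $Y\mapsto\alpha^*Y^{(n)}$
preserves admissible spectra and weak equivalences between them. For
admissible $Y$, the spectrum $\Phi^K\alpha^*Y^{(n)}$ is naturally
equivalent to the derived smash product
$\bigwedge_i\Phi^{\alpha_i(K_i)}Y$.
\end{cor}

\begin{proof}
Admissibility and the formula follow from
Propositions~\ref{prop:phi} and~\ref{prop:diag}. Now apply the formula
to each subgroup of $K$ and use (F1).
\end{proof}

We finish with a method of induction for algebras, following
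\cite[Ch.~VII]{EKMM}. Let $\bO$ be the monad of an operad of
$H$-spaces. A \term{cell algebra} is the colimit of a sequence
$\bO(*)=R_0\to R_1\to\cdots$ in which each map is a pushout of $\bO$
applied to a wedge of flat cells. Call a functor from algebras to
equivariant spectra \term{tame} if it commutes with realizations and
sequential colimits and respects $\mathbb N^q$-gradings. The last
condition means that graded algebras go to graded spectra, and that the
subalgebra on which given weights vanish goes to the corresponding
wedge summand. The forgetful functor, bar constructions, and tensors of
commutative rings with spaces are tame, since they are colimits of
smash powers along maps that preserve weight.

\begin{prop}\label{prop:cell}
Let $R$ be a retract of a cell algebra.
\begin{enumerate}
\item If $\bO Y$ is admissible for all flat $Y$, then $R$ is
admissible.
\item If a map of tame functors is a homotopy equivalence on $\bO Y$
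for all flat $Y$, then it is a homotopy equivalence on $R$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove both conclusions for $R_j\amalg\bO Y$, for all flat $Y$, by
induction on $j$. A wedge of flat cells is the inclusion of the source
into the mapping cylinder of a map $Y_1\to Y_0$ of flat spectra.
Therefore
\[
R_{j+1}\amalg\bO Y\cong
\bigl|\,q\mapsto R_j\amalg\bO(Y_1^{\vee q}\vee Y_0\vee Y)\,\bigr| .
\]
The $q$-simplices are graded by the weights in the $q$ copies of $Y_1$,
and the degenerate part consists of the summands in which some weight
is zero. So this simplicial object is proper and remains so under any
tame functor, which gives the inductive step. A tame functor takes
$R_j\to R_{j+1}$ to the inclusion of a wedge summand followed by the
inclusion of a $0$-skeleton. This is an h-cofibration, so we may pass
to the colimit, and then to retracts.
\end{proof}

For flat $Y$, the $\Sigma_n\times H$-spectrum $Y^{(n)}$ is a norm from
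$\Sigma_{n-1}\times H$, so the free commutative ring
$\bP Y=\bigvee Y^{(n)}/\Sigma_n$ is flat. Hence cofibrant commutative
ring $H$-spectra are admissible. In particular, both alternatives of
the cofibrancy hypothesis \cite[4.3]{BHM} imply admissibility.

\section{Factorization homology of framed $G$-manifolds}\label{sec:fh}

In this section we recall the norm of \cite{BHM}, prove that it is
homotopy invariant, and construct a smaller model for it. Fix an
orthogonal representation $V$ of $H$ with open unit disk $D=D(V)$, and
put $\Gamma_n=\Sigma_n\wr H$.

An \term{$H$-framed manifold} is a smooth manifold $M$ with a smooth
principal $H$-bundle $P\to M$ and an isomorphism $P\times_HV\cong TM$.
Open subsets of $V$ are framed by the trivial bundle. A \term{framed
embedding} consists of a smooth open embedding $f$, a continuous map of
principal bundles over $f$, and a homotopy of fiberwise linear
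isomorphisms over $f$ from the induced map of tangent bundles to the
derivative of $f$. Homotopies are composed pointwise, and the spaces of
embeddings and of bundle maps carry the $C^\infty$ and $C^0$
compact-open topologies \cite[3.3, 3.4]{BHM}. A \term{framed
$G$-manifold} has a smooth action of $G$ on $P$ by framed
diffeomorphisms with constant homotopies. For example, $D$ is a framed
$H$-manifold.

Let $\oE_M(n)$ be the space of framed embeddings
$D\times\{1,\dots,n\}\to M$. It has a left action of $G$ and a right
action of $\Gamma_n$. Let $C_M(n)\subset P^n$ be the space of tuples
with distinct images in $M$. The operad $\oD_V$ consists of tuples of
disjoint little disks $\lambda(v)=v_0+rv$ in $D$, with $H$ acting by
conjugation. We keep $r$ as a coordinate even if $V=0$. A little disk is
a framed embedding by means of the homotopy $r^t$.

For a sequence $A$ of right $\Gamma_n$-spaces and an $H$-spectrum $Y$,
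put
\[
A[Y]=\bigvee_{n\geq0}A(n)_+\sma_{\Gamma_n}Y^{(n)} .
\]
The monad $\bD$ of $\oD_V$ has this form, with
$A(n)=\oD_V(n)\times H^n$, and it acts on $\oE_M[-]$ from the right.

\begin{defn}[{\cite[3.19, 4.1]{BHM}}]
For a $\oD_V$-algebra $X$ in $H$-spectra, let
\[
\int_MX=B(\oE_M,\bD,X)
\]
be the realization of the simplicial $G$-spectrum
$q\mapsto\oE_M[\bD^qX]$. For $H<G$, fix an invariant inner product on
the Lie algebra $\mathfrak g$, let $V=\mathfrak h^\perp$, and frame
$G/H$ by $P=G$. The \term{norm} is $N_H^GX=\int_{G/H}X$.
\end{defn}

In \cite{BHM} the object $\int_MX$ is written $\bar B(M;X)$. It is a
continuous functor of $M$ and takes disjoint unions to smash products.
The simplicial object is proper, with any right module in place of
$\oE_M$, because the identity is an equivariantly nondegenerate point
of $\oD_V(1)$. Consequently $\int_M$ takes maps of algebras that are
homotopy equivalences of $H$-spectra to homotopy equivalences. We call
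an algebra admissible if its underlying $H$-spectrum is.

\begin{thm}\label{thm:hi}
Let $M$ be a framed $G$-manifold such that $G$ acts freely on $P$. Then
$\int_M$ takes admissible algebras to admissible $G$-spectra and
preserves weak equivalences between them. In particular this holds for
$N_H^G$.
\end{thm}

The proof needs the equivariant homotopy type of $\oE_M(n)$. We obtain
it by the usual shrinking argument, which is carried out for finite
groups in \cite{Zou}. We will use the following observation repeatedly.

\begin{prop}\label{prop:shrink}
Let a compact Lie group act on a metrizable space $T$, and on $(0,1]^n$
by permutations. Let $T'\subset T\times(0,1]^n$ be an invariant
subspace that is closed under decreasing the last $n$ coordinates.
Suppose that each point of $T$ has a neighborhood $O$ with
$O\times(0,r]^n\subset T'$ for some $r>0$. Then there is a continuous
invariant function $\rho$ on $T$ such that
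$(x,\rho(x),\dots,\rho(x))\in T'$ for all $x$, and $T'\to T$ is a
homotopy equivalence.
\end{prop}

\begin{proof}
Combine the local constants $r$ with a partition of unity and take the
minimum over each orbit. For the homotopy, move each coordinate $r_i$
linearly to $\min(r_i,\rho)$ and then to $\rho$.
\end{proof}

\begin{prop}\label{prop:emb}
Evaluation at the centers, $\oE_M(n)\to C_M(n)$, is a
$G\times\Gamma_n$-homotopy equivalence.
\end{prop}

\begin{proof}
We describe equivariant deformations of one disk, to be performed on
all $n$ disks at once. Choose a $G$-invariant connection on $P$. Let
$f\colon D\to M$ be a framed embedding with center $p\in P$, and
trivialize $f^*P$ by parallel transport of $p$ along rays. The bundle
map becomes a map $h\colon D\to H$ with $h(0)=1$, and the derivative
becomes a map $d\colon D\to\GL(V)$. The homotopy is a map $a(v,t)$ to
$\GL(V)$ with $a(v,0)=h(v)$ and $a(v,1)=d(v)$. As $s$ goes from $1$ to
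$0$, put
\[
h_s(v)=h(sv),\qquad
a_s(v,t)=a(sv,t)\,d(sv)^{-1}\,d\bigl((s+t-st)v\bigr).
\]
This deforms $\oE_M(n)$ onto a copy of the space $\oE'$ in which each
disk is a triple $(f,p,\gamma)$, where $\gamma=a(0,-)$ is a path in
$\GL(V)$ from $1$ to $d(0)$. To \term{rescale} a triple by $r$ means to
precompose $f$ with $v\mapsto rv$ and multiply $\gamma(t)$ by $r^t$.

The framing gives $M$ an invariant metric. Write $f=\exp_p\circ\,\phi$
near $0$. As $s$ goes from $1$ to $0$, the two families
\[
\bigl(\exp_p(\phi(sv)/s),\,p,\,\gamma\bigr),\qquad
\bigl(\exp_p(\gamma(s)v),\,p,\,t\mapsto\gamma(st)\bigr)
\]
successively join the germ of $(f,p,\gamma)$ to that of $(\exp_p,p,1)$.
They depend continuously on the triple. By compactness of the interval
and the inverse function theorem, every member of the families becomes
a tuple of disjoint embeddings of $D$ after any sufficiently small
rescaling, locally uniformly on $\oE'$. Proposition~\ref{prop:shrink}
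gives an invariant function $\rho$ on $\oE'$ that is small enough. It
also gives a function $\rho'$ on $C_M(n)$ such that rescaling
$(\exp_p,p,1)$ by $\rho'$ defines a section of $\oE'\to C_M(n)$. To
deform the identity of $\oE'$ into this section, rescale from $1$ to
$\rho$, follow the rescaled families, and then change the scale
linearly from $\rho$ to $\rho'$.
\end{proof}

Proposition~\ref{prop:shrink} also shows that
$\oD_V(n)\times H^n\to C_D(n)$ is a homotopy equivalence. Hence
\begin{equation}\label{eq:disk}
X\longleftarrow B(\bD,\bD,X)\longrightarrow\int_DX
\end{equation}
are maps of algebras and homotopy equivalences of $H$-spectra. The
inclusion $X\to\int_DX$ given by the identity embedding is then a
homotopy equivalence as well. Taking smash powers proves the following.

\begin{prop}\label{prop:disks}
Let $a\in\oE_M(m)$ have image $U$, and suppose that $ka=a\alpha(k)$ for
a homomorphism $\alpha\colon K\to\Gamma_m$. Then $a$ induces an
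isomorphism $\alpha^*(\int_DX)^{(m)}\cong\int_UX$ and a $K$-homotopy
equivalence $\alpha^*X^{(m)}\to\int_UX$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:hi}]
The manifold $C_M(n)$ is a $G\times\Gamma_n$-CW complex on which
$\Gamma_n$ acts freely. Its isotropy groups are therefore graphs of
homomorphisms $\alpha\colon K\to\Gamma_n$ with $K<G$. The $\alpha_i$
are injective because $G$ acts freely on $P$. So $C_M[Y]$ is built by
attaching cells $G_+\sma_K\alpha^*Y^{(n)}\sma(I^k,\partial I^k)_+$. By
Corollary~\ref{cor:power}, (F2), and Proposition~\ref{prop:emb}, the
functor $\oE_M[-]$ preserves admissible spectra and weak equivalences
between them. The case $M=D$, $G=H$ shows the same for $\bD$. The
theorem follows on realizing $\oE_M[\bD^\bullet X]$.
\end{proof}

The small object argument, applied to $\bD$ of the cells of \cite{MM},
gives a functorial weak equivalence $X^c\to X$ from a cell algebra. By
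Proposition~\ref{prop:cell}, $X^c$ is admissible. This proves
\cite[4.4]{BHM}:

\begin{cor}
The functor $X\mapsto N_H^GX^c$ is a left derived functor of $N_H^G$.
It agrees with $N_H^G$ on admissible algebras, and in particular on
cofibrant commutative rings.
\end{cor}

We now construct the smaller model.

\begin{cons}\label{cons:small}
For a fixed small $\epsilon>0$, let $\chi\colon D\to G/H$ be the
embedding $v\mapsto\exp(\epsilon v)H$, with bundle map
$(v,h)\mapsto\exp(\epsilon v)h$. In these frames its derivative is
$\epsilon\mu(\epsilon v)$, where $\mu(x)$ is the compression to $V$ of
$(1-e^{-\ad x})/\ad x$. The homotopy $\epsilon^t\mu(t\epsilon v)$ makes
$\chi$ a framed embedding that commutes with $H$.

For $U\subset G/H$ open, let $\oA_U(n)$ be the space of tuples
$(g_i,\lambda_i)\in(G\times\oD_V(1))^n$ such that the embeddings
$g_i\chi\lambda_i$ have disjoint images contained in $U$. Let $G$ act
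on the $g_i$, let $H$ act on each entry by
$(g,\lambda)h=(gh,h^{-1}\lambda h)$, and let $\oD_V$ act by composition
with the $\lambda_i$. Then $\oA_U\to\oE_U$ is a map of right modules.
Put $\int'_UX=B(\oA_U,\bD,X)$.
\end{cons}

In the coordinates $(g\exp(\epsilon v_0),v_0,r)$, the space $\oA_U(n)$
is a subspace of $C_U(n)\times D^n\times(0,1]^n$ to which
Proposition~\ref{prop:shrink} applies. So $\oA_U(n)\to\oE_U(n)$ and
$\int'_UX\to\int_UX$ are homotopy equivalences, equivariantly for any
subgroup that preserves $U$.

\begin{defn}
For $K<G$, a \term{$K$-disk} in $G/H$ is an open set
$U(S,r)=\bigcup_{gH\in S}g\chi(rD)$, where $S$ is a finite, possibly
empty, $K$-invariant set, $0<r\leq1$, and the balls are disjoint. Let
$\Disk_K(G/H)$ be the poset of $K$-disks under inclusion.
\end{defn}

Coset representatives $g_1,\dots,g_m$ for $S$ give an element
$a=(g_i,r)$ of $\oA_U(m)$ as in Proposition~\ref{prop:disks}. So for a
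$K$-disk $U$ we have a $K$-homotopy equivalence
\begin{equation}\label{eq:kdisk}
\alpha^*X^{(m)}\longrightarrow\int'_UX ,
\end{equation}
where $\alpha_i$ is conjugation from $K\cap g_iHg_i^{-1}$ into $H$.

\section{Descent to equivariant disks}\label{sec:descent}

The purpose of this section is to show that a comparison between
constructions like $\int_{G/H}$ can be checked on $K$-disks. To obtain
homotopy equivalences, we work in two contexts at once. One is spectra.
The other is unbased spaces with an action of an auxiliary compact Lie
group $\Pi$, where wedges and smash products are replaced by disjoint
unions and products. All constructions of Section~\ref{sec:fh} make
sense there, as do the homotopy equivalences \eqref{eq:disk} and
\eqref{eq:kdisk}. We use the notation of spectra.

Call a map of $K$-spectra a \term{$K$-equivalence} if it is a homotopy
equivalence on $(-)(Z)^K$ for every representation $Z$. Call a map of
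$K\times\Pi$-spaces a $K$-equivalence if it is a homotopy equivalence
on $\Lambda$-fixed points for every $\Lambda<K\times\Pi$ that maps onto
$K$. These classes are closed under wedges, homotopy colimits, and
proper realizations. A $G$-map that is a $K$-equivalence for all $K<G$
is a weak equivalence; for spectra this is (F1).

\begin{defn}
Let $K$ act on a manifold $M$. A \term{$K$-basis} is a set $\oB$ of
invariant open subsets such that, for each finite invariant set $S$
(possibly empty), the members containing $S$ form a nonempty poset that
is directed downward.

A functor $F$ of invariant open subsets is \term{elementary} if
$F(U)=(A_U)_+\sma_\Gamma Y$, with the following data. The group
$\Gamma$ is compact Lie and $Y$ is any $\Gamma$-spectrum. There is a
smooth $K\times\Gamma$-manifold $T$ with a $K$-equivariant and
$\Gamma$-invariant map $\sigma\colon T\to M^n/\Sigma_n$. Finally, there
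is a map $A_U\to T_U=\sigma^{-1}(U^n/\Sigma_n)$, natural in $U$, that
is a $K\times\Gamma$-homotopy equivalence for each $U$. A functor is
\term{local} if it is the realization of a proper simplicial functor
whose terms are wedges of elementary functors.
\end{defn}

The $K$-disks form a $K$-basis of $G/H$. The functors $\int_UX$ and
$\int'_UX$ are local, with $T=C_M(n)$. So is $\int_{\pi^{-1}U}X$, for
any equivariant map $\pi$ from a framed manifold to $M$. Smash products
of local functors are local.

\begin{thm}\label{thm:descent}
If $F$ is local and $\oB$ is a $K$-basis, then
$\hocolim_{U\in\oB}F(U)\to F(M)$ is a $K$-equivalence.
\end{thm}

\begin{proof}
We may assume that $F(U)=(T_U)_+\sma_\Gamma Y$. Let
$\Lambda<K\times\Gamma$ map onto $K$. For $x\in T^\Lambda$, the set
underlying $\sigma(x)$ is finite and $K$-invariant. Hence the
$U\in\oB$ for which the open set $T_U^\Lambda$ contains $x$ form a
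directed poset, whose nerve is contractible. By
\cite[A.3.1]{Lurie}, a diagram of open subsets has the ambient space as
its homotopy colimit whenever, for each point, the subcategory of those
containing the point has contractible nerve. So
$\hocolim T_U\to T$ is a weak equivalence on $\Lambda$-fixed points.

For a $K\times\Gamma$-space $A$, let $A^{[K]}$ be the preimage of
$(A/\Gamma)^K$. It consists of the points whose isotropy groups map
onto $K$. This construction preserves equivariant homotopies and takes
a CW complex to a subcomplex. Both $\hocolim T_U$ and $T$ have CW
homotopy type. By the equivariant Whitehead theorem,
$(\hocolim T_U)^{[K]}\to T^{[K]}$ is therefore a
$K\times\Gamma$-homotopy equivalence. The result now follows from the
identity
\[
\bigl(A_+\sma_\Gamma Y(Z)\bigr)^K=
\bigl(A^{[K]}_+\sma_\Gamma Y(Z)\bigr)^K ,
\]
which holds because a fixed point other than the base point lies over a
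fixed point of $A/\Gamma$. The same identity holds for the fixed points
used in the context of $\Pi$-spaces.
\end{proof}

\begin{cor}\label{cor:local}
Let $F\to F'$ be a $G$-equivariant natural transformation of functors
of open subsets of $G/H$. Suppose that for every $K<G$ both functors
are local and the map is a $K$-equivalence on all $K$-disks. Then
$F(G/H)\to F'(G/H)$ is a weak equivalence.
\end{cor}

Applying this in the context of spaces gives a stronger conclusion for
spectra.

\begin{prop}\label{prop:upgrade}
Let $\theta\colon F\to F'$ be a natural transformation of functors from
algebras over an operad of $H$-spaces to $G$-objects, defined in both
contexts. Suppose that its value on the free algebra on $Y$ is
$A[Y]\to A'[Y]$, for a fixed map of sequences of
$G\times\Gamma_n$-spaces of CW homotopy type. Suppose also that this is
a weak equivalence for all $\Pi$ and all $H\times\Pi$-spaces $Y$.
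\begin{enumerate}
\item The map $\theta$ is a homotopy equivalence on free algebras in
spectra.
\item Suppose further that the operad is $\oD_V$, and that $F$ and $F'$
commute with realization and take maps of algebras that are underlying
homotopy equivalences to homotopy equivalences. Then $\theta$ is a
homotopy equivalence on all algebras in spectra.
\end{enumerate}
The same holds for functors of two algebras.
\end{prop}

\begin{proof}
Take $Y=H\times\{1,\dots,n\}$, with $\Pi=\Gamma_n$ acting by its
automorphisms. Then $A(n)$ is the open and closed subspace of $A[Y]$ in
which each of $1,\dots,n$ occurs exactly once. So $A(n)\to A'(n)$ is a
weak equivalence of $G\times\Gamma_n$-spaces, hence a homotopy
equivalence. This gives (1). For (2), replace $X$ by $B(\bD,\bD,X)$.
Then $\theta$ becomes the realization of the levelwise homotopy
equivalence $A[\bD^\bullet X]\to A'[\bD^\bullet X]$ of proper
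simplicial objects. For two algebras, use a pair of spaces $Y$ and let
$\Pi$ be the product of the two groups.
\end{proof}

The CW hypothesis holds in all our applications. There $A(n)$ and
$A'(n)$ are iterated proper realizations, and each term is a disjoint
union of spaces homotopy equivalent to the orbit space of a smooth
manifold by a compact group.

\section{Products, iterated norms, and commutative rings}
\label{sec:compare}

We now compare the norm with other constructions. To state
transitivity, let $L<H<G$, put $V'=\mathfrak h\cap\mathfrak l^\perp$,
and put $W=V'\oplus V$. Following \cite[\S4]{BHM}, let
\[
Q=H/L\times D(V).
\]
This is an $L$-framed $H$-manifold modeled on $W$, with diagonal action
and principal bundle $H\times D(V)$. The frame $(h,v)$ sends $(w',w)$
to $(hw',hw)$. Little disks act on the second factor of $Q$, with
homotopies $1\oplus r^t$. So for a $\oD_W$-algebra $X$ in $L$-spectra,
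$\int_QX$ is a $\oD_V$-algebra in $H$-spectra. It is admissible if $X$
is, by Theorem~\ref{thm:hi}. Let $i^*X$ be the restriction of $X$ along
the map of operads $\oD_{V'}\to\oD_W$ that preserves centers and radii.

\begin{thm}\label{thm:compare}
With no hypothesis on the algebras involved, the following hold.
\begin{enumerate}
\item The natural maps $\bS\to N_H^G\bS$ and
$N_H^G(X\sma X')\to N_H^GX\sma N_H^GX'$ are $G$-homotopy equivalences.
\item There is a natural zigzag of $H$-homotopy equivalences
$N_L^H\,i^*X\simeq\int_QX$.
\item There is a natural zigzag of $G$-homotopy equivalences
$N_H^G\int_QX\simeq N_L^GX$.
\end{enumerate}
\end{thm}

Part (2) says that $\int_QX$ is a model of $N_L^HX$ carrying the
structure needed to apply a second norm. Part (3) is then the
transitivity statement $N_H^GN_L^H\simeq N_L^G$.

\begin{proof}
In each case we construct a map of local functors and show that it is a
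$K$-homotopy equivalence on $K$-disks. The arguments are valid in both
contexts, so Corollary~\ref{cor:local} and
Proposition~\ref{prop:upgrade} complete the proof.

(1) The unit is a homotopy equivalence because $\bS=\bD(*)$ is free, so
that the bar construction has an extra degeneracy. The diagonals of
$\oE_U(n)$ and $\oD_V(n)$ give a map
$\int_U(X\sma X')\to\int_UX\sma\int_UX'$. On a $K$-disk,
Proposition~\ref{prop:disks} identifies it up to homotopy equivalence
with the isomorphism $(X\sma X')^{(m)}\cong X^{(m)}\sma (X')^{(m)}$.

(2) Let $\chi'$, $\mu'$, and $\oA'$ be the data of
Construction~\ref{cons:small} for $H/L$. Define
\[
\hat\chi\colon D(V')\times D(V)\to Q,\qquad
(v',v)\mapsto(\chi'(v'),v).
\]
The lift $(\exp(\epsilon v'),v)$ and the homotopy
$\epsilon^t\mu'(t\epsilon v')\oplus\Ad\exp(-t\epsilon v')$ make this an
$L$-equivariant framed embedding of an open subset of $W$. Send
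$(h_i,\lambda_i)\in\oA'_U(n)$ to the tuple $h_i\hat\chi\lambda_i$,
where $\lambda_i$ now acts on $D(W)$. These disks are disjoint because
their projections to $H/L$ are. The resulting map
$\oA'_U\to\oE_{U\times D(V)}$ is compatible with $\oD_{V'}\to\oD_W$ and
induces
\[
\int'_Ui^*X\longrightarrow\int_{U\times D(V)}X .
\]
For $K<H$ and a $K$-disk $U$ of radius $r$, its composite with
\eqref{eq:kdisk} is the $m$th smash power of
\[
X\longrightarrow\int_{D(W)}X\xrightarrow{\ r\ }
\int_{rD(V')\times D(V)}X .
\]
The second map is an $L$-homotopy equivalence, since dilations provide
an inverse and the required homotopies through equivariant framed
embeddings.

(3) Let $\pi\colon G/L\to G/H$ be the projection. Define
$\tilde\chi\colon Q\to G/L$ by the bundle map
$(h,v)\mapsto\exp(\epsilon v)h$. It commutes with $H$ and is a
diffeomorphism onto $\pi^{-1}\chi(D)$. In the given frames its
derivative is $\tilde\mu(\epsilon h^{-1}v)(1\oplus\epsilon)$, where
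\[
\tilde\mu(x)(w',w)=w'+\mathrm{pr}_W\frac{1-e^{-\ad x}}{\ad x}\,w .
\]
The homotopy $\tilde\mu(t\epsilon h^{-1}v)(1\oplus\epsilon^t)$ makes
$\tilde\chi$ an $H$-equivariant framed embedding. An element
$(g_i,\lambda_i)$ of $\oA_U(n)$ now gives the framed embedding
$\coprod g_i\tilde\chi\lambda_i\colon\coprod Q\to\pi^{-1}U$. We obtain
a map $\oA_U[\int_QX]\to\int_{\pi^{-1}U}X$. It coequalizes the two
actions of $\bD$, and so induces
\[
\int'_U\int_QX\longrightarrow\int_{\pi^{-1}U}X .
\]
For a $K$-disk $U$, its composite with \eqref{eq:kdisk} is induced by a
framed diffeomorphism $\coprod Q\cong\pi^{-1}U$, and is therefore an
isomorphism.
\end{proof}

Now let $R$ be a commutative ring $H$-spectrum. For a right $H$-space
$T$, let $R\otimes_HT$ be the commutative ring whose maps to $R'$ are
the $H$-maps from $T$ to the space of ring maps $R\to R'$. Thus
$(-)\otimes_HG$ is left adjoint to restriction from $G$ to $H$.

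\begin{thm}\label{thm:com}
If $R$ is a retract of a cell commutative ring, in particular if $R$ is
cofibrant, then there is a natural zigzag of $G$-homotopy equivalences
$N_H^GR\simeq R\otimes_HG$.
\end{thm}

\begin{proof}
The functor $R\otimes_H(-)$ takes disjoint unions to smash products,
and we apply it to the principal bundles of framed manifolds. This
makes $R_D=R\otimes_H(D\times H)$ an $H$-equivariant $\oD_V$-algebra.
Collapsing $D$ gives a map of algebras $R_D\to R$ that is a homotopy
equivalence. Hence $N_H^GR_D\to N_H^GR$ is a homotopy equivalence.

For $U\subset G/H$, let $P_U\subset G$ be its preimage. The bundle maps
of framed embeddings give $\oE_U[R_D]\to R\otimes_HP_U$, and so a map
\[
\theta\colon\int_UR_D\longrightarrow R\otimes_HP_U .
\]
On a $K$-disk, its composite with the equivalence from
$\alpha^*R_D^{(m)}$ is an isomorphism. If $R=\bP Y$ is free, then
\[
R\otimes_HP_U=\bigvee_{n\geq0}(P_U^n)_+\sma_{\Gamma_n}Y^{(n)} .
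\]
This is local, with $T=G^n$; the definition does not require $\Gamma_n$
to act freely. By Corollary~\ref{cor:local} and
Proposition~\ref{prop:upgrade}(1), $\theta$ is a homotopy equivalence
for $U=G/H$ and all free $R$. Its source and target are tame functors
of $R$, so Proposition~\ref{prop:cell}(2) finishes the proof.
\end{proof}

\section{The double coset formula}\label{sec:dcf}

In this section we compute the geometric fixed points of the norm. Fix
$K<G$, and put $L_g=H\cap g^{-1}Kg$ for $g\in G$. The $K$-orbit of $gH$
is finite exactly when $gH$ lies in the closed submanifold
$M_0=(G/H)^{K_0}$. The general formula follows directly from descent.

\begin{thm}\label{thm:dcf}
For an admissible algebra $X$ and any $K<G$, there are natural weak
equivalences
\[
\Phi^KN_H^GX\simeq\hocolim_{U\in\Disk_K(G/H)}\Phi^K\!\int_UX,
\qquad
\Phi^K\!\int_{U(S,r)}X\simeq\bigwedge_{KgH\in K\bs S}\Phi^{L_g}X ,
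\]
where the smash product is derived. If no conjugate of $K_0$ lies in
$H$, then for every algebra $X$ the unit $\bS\to N_H^GX$ is an
isomorphism on $\Phi^K_*$.
\end{thm}

\begin{proof}
The spectra $\int_UX$ are admissible by Theorem~\ref{thm:hi}, and
$\Phi^K$ commutes with homotopy colimits. So the first equivalence is
Theorem~\ref{thm:descent} combined with Proposition~\ref{prop:phi}(1).
The second follows from Proposition~\ref{prop:disks} and
Corollary~\ref{cor:power}. In the last case the only $K$-disk is the
empty set, and $\int_\emptyset X=\bS$.
\end{proof}

One can regard the right side as factorization homology of the orbifold
$K\bs M_0$. When the isotropy of this orbifold is locally constant, we
can express the answer by manifolds, keeping the full equivariance.

\begin{defn}
The subgroup $K$ is \term{unramified} on $G/H$ if
$V^{L_g}=V^{(L_g)_0}$ for all $gH\in M_0$.
\end{defn}

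Suppose that $K$ is unramified. For $L<H$, let $P_L$ be the set of $g$
with $gH\in M_0$ and $L_g=L$, and let $M_L\subset M_0$ be its image.
For $g\in P_L$, the stabilizer $gLg^{-1}$ of $gH$ in $K$ acts linearly
in the chart $g\chi$. So $M_0$ meets this chart in $g\chi(D\cap V^L)$,
and the stabilizer fixes this set pointwise. Since the orbit of $gH$ is
finite, nearby points have no larger stabilizer. Thus stabilizers are
locally constant on $M_0$, and $P_L$ is closed under right
multiplication by $\exp(V^L)$.

It follows that $M_0$ is a finite disjoint union of closed manifolds
$M_L$, indexed by the $H$-conjugacy classes $(L)$ with $P_L$ nonempty.
Each $M_L\to K\bs M_L$ is a finite covering. Moreover
\[
\bar P_L=K\bs P_L\longrightarrow\bar M_L=K\bs M_L
\]
is a principal bundle for $W_H(L)=N_H(L)/L$, and it frames $\bar M_L$
with model $V^L$. The group $W_G(K)$ acts on this framed manifold, and
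it acts freely on $\bar P_L$. Since $\oD_V^L=\oD_{V^L}$, the spectrum
$\Phi^LX$ is a $\oD_{V^L}$-algebra in $W_H(L)$-spectra.

\begin{thm}\label{thm:weyl}
If $K$ is unramified on $G/H$ and $X$ is admissible, there is a natural
zigzag of weak equivalences of genuine $W_G(K)$-spectra
\[
\Phi^KN_H^GX\simeq\bigwedge_{(L)}\int_{\bar M_L}(\Phi^LX)^c .
\]
\end{thm}

We prove this after stating the two main special cases. In them, norms
of geometric fixed points are understood to be derived.

\begin{cor}\label{cor:cases}
Let $X$ be admissible.
\begin{enumerate}
\item Let $K$ be normal in $G$. If $H$ has finite index in $HK$, then
as genuine $G/K$-spectra
\[
\Phi^KN_H^GX\simeq N_{HK/K}^{G/K}\Phi^{H\cap K}X .
\]
Otherwise the unit $\bS\to\Phi^KN_H^GX$ is a weak equivalence of
$G/K$-spectra.
\item Let $K$ be connected. Then as genuine $W_G(K)$-spectra
\[
\Phi^KN_H^GX\simeq\bigwedge_{(L)}N_{W_H(L)}^{W_G(K)}\Phi^LX .
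\]
Here $(L)$ runs over the $H$-conjugacy classes of subgroups
$L=g^{-1}Kg$ of $H$, and $W_H(L)$ embeds in $W_G(K)$ by conjugation
with $g$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), the index is finite exactly when $K_0\subset H$. In that case
$K$ acts trivially on $\mathfrak g/\mathfrak k$, so $L=H\cap K$ acts
trivially on $V$. We then have $P_L=G$ and $\bar M_L=G/HK$ with its
canonical framing. In the other case $M_0$ is empty. In (2), the groups
$L_g$ for $gH\in M_0$ are connected, so $K$ is unramified. We have
$P_L=N_G(K)g$, and hence $\bar M_L=W_G(K)/W_H(L)$ with its canonical
framing.
\end{proof}

Since $\Phi^K\simeq\Phi^{K/K_0}\Phi^{K_0}$, part (2) reduces the
geometric fixed points of a norm at any subgroup, with their Weyl group
action, to geometric fixed points of norms at a finite subgroup.

For the proof of Theorem~\ref{thm:weyl}, take $\epsilon$ so small that
the balls $g\chi(D)$ are disjoint when their centers are distinct
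points of one $K$-orbit in $M_0$, or lie in different $M_L$. This is
possible by compactness. Put $Y=\int_DX$ and $Y_L=(\Phi^LY)^c$. By
\eqref{eq:disk} and Theorem~\ref{thm:hi}, we may use $Y_L$ in place of
$(\Phi^LX)^c$.

\begin{cons}\label{cons:theta}
Let $U\subset G/H$ be open and $K$-invariant. Define $\oA^L_U(n)$ to be
the space of tuples $(Kg_i,\lambda_i)\in(\bar P_L\times\oD_{V^L}(1))^n$
such that the disks $kg_i\chi\lambda_i(D)$ are disjoint and lie in $U$.
Here there is one disk for each $i$ and each coset $kg_iH$, $k\in K$.
This is a right module, as in Construction~\ref{cons:small}. Restricting
the disks and their framings to $V^L$ gives a map of modules
\[
\oA^L_U\to\oE_{\bar U_L},\qquad \bar U_L=K\bs(U\cap M_L).
\]
By Propositions~\ref{prop:shrink} and~\ref{prop:emb}, it is an
equivariant homotopy equivalence in each arity. Hence
$B(\oA^L_U,\bD,Y_L)\to\int_{\bar U_L}Y_L$ is a homotopy equivalence,
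where $\bD$ now denotes the monad of $\oD_{V^L}$.

A point $p=Kg$ of $\bar P_L$ is a subset of $G$ on which $L$ acts from
the right with finitely many orbits. Put
\[
Y^{\sma p}=\bigwedge_{x\in p/L}x_+\sma_LY,\qquad
\xi_p=\bigoplus_{x\in p/L}x\times_L\oU_L .
\]
These are the norm and the induced representation from $gLg^{-1}$ to
$K$. Using the action of $N_H(L)$ on $\oU_L$, the $\xi_p$ descend to an
$N_G(K)$-vector bundle over the compact manifold $\bar M_L$. It is the
sum of a trivial line and countably many finite dimensional bundles
whose fibers have no nonzero $K$-fixed vectors. Every finite
dimensional equivariant bundle over a compact space embeds in a
representation \cite[2.4]{Segal}. So we can choose the embeddings
$\iota\colon\xi_p\to\oU_K$ of Construction~\ref{cons:diag} continuously
and equivariantly in $p$. We obtain an equivariant family of diagonals
$\Delta_p\colon\Phi^LY\to\Phi^K(Y^{\sma p})$.

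A point $(p_i,\lambda_i)$ of $\oA^L_U(n)$ determines a $K$-map
$\bigwedge_iY^{\sma p_i}\to\int_UX$, given on the factor indexed by
$g'L\subset p_i$ by the framed embedding $g'\chi\lambda_i$. Composing
with the diagonals and the monoidal structure of $\Phi^K$ gives
\[
\oA^L_U[\Phi^LY]\longrightarrow\Phi^K\!\int_UX .
\]
This coequalizes the two actions of $\bD$, because $\Delta_p$ is
monoidal and natural for maps of $L$-spectra. Disks belonging to
different classes $(L)$ are disjoint, so we can multiply the maps for
the various $L$. The result is a map
\[
\theta_U\colon\bigwedge_{(L)}B(\oA^L_U,\bD,Y_L)\longrightarrow
\Phi^K\!\int_UX ,
\]
natural in $U$ and equivariant for $N_G(K)$.
\end{cons}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
By (F1), it suffices to show that $\theta_{G/H}$ is an isomorphism on
$\Phi_*^{J/K}$ whenever $K<J<N_G(K)$. The source of $\theta$ is a local
functor of $J$-invariant open subsets of $G/H$: the map $\sigma$ sends
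a configuration in $\bar M_L$ to its preimage in $M_L$. A
$J$-equivalence of $J/K$-spectra is an isomorphism on $\Phi^{J/K}_*$,
so Theorem~\ref{thm:descent} applies to the source. It applies to the
target by Proposition~\ref{prop:phi}(1). We may therefore assume that
$U=U(S,r)$ is a $J$-disk.

Now $S\subset M_0$, and $\bar U_L$ is a union of disks indexed by
$K\bs(S\cap M_L)$. By Proposition~\ref{prop:disks}, we may replace the
source of $\theta_U$ by the corresponding smash product of copies of
the $Y_L$, and the target by $\Phi^K$ of a smash product of copies of
$Y$ indexed on $S$. Group the factors according to the $J$-orbits in
$S$. Each group is admissible. By Proposition~\ref{prop:phi}(2),
applied to $K$ and then to $J/K$, it is enough to treat a single orbit.

Let this be the orbit of $gH$, with $g\in P_L$. Put
$J'=H\cap g^{-1}Jg$ and identify it with a subgroup of $J$ by
conjugation. Then $J'\cap K=L$, and $J'/L$ is the stabilizer of $KgH$
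in $J/K$. Consider the square
\[
\begin{CD}
\Phi^{J'/L}_*Y_L @>{\Delta}>> \Phi^{J/K}_*\bigl(Y_L^{\sma J/J'K}\bigr)\\
@V{\cong}VV @VV{\theta_U}V\\
\Phi^{J'}_*Y @>{\Delta}>> \Phi^J_*\bigl(Y^{\sma J/J'}\bigr),
\end{CD}
\]
in which we have used Proposition~\ref{prop:phi}(1) in both columns.
Each composite takes a class represented by a map to
$Y(E\otimes Z)^{J'}$ to the smash product of its translates over
$J/J'$. The lower route forms this product in one step. The upper route
forms it over $J/J'K$ and then over the $K$-orbits. The two results
differ only by the choice of an embedding of
$\Ind_{J'}^J(E\otimes Z)$ in a complete universe and by a positive
rescaling of sphere coordinates. Neither affects the class, so the
square commutes. The horizontal maps are isomorphisms by
Proposition~\ref{prop:diag}, and hence so is $\theta_U$.
\end{proof}

\section{The absolute norm and the circle group}\label{sec:abs}

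We close with the two cases that motivated the conjectures. First let
$H$ be trivial. Then every subgroup is unramified, and $M_0$ is all of
$G$ or empty according as $K$ is finite or not. Theorem~\ref{thm:weyl}
takes the following form.

\begin{cor}\label{cor:abs}
Let $X$ be an admissible $\oD_{\mathfrak g}$-algebra in spectra. As
genuine $W_G(K)$-spectra,
\[
\Phi^KN_e^GX\simeq
\begin{cases}
\int_{K\bs G}X&\text{if $K$ is finite,}\\
\bS&\text{if $\dim K>0$.}
\end{cases}
\]
Here $K\bs G$ is parallelized by the left invariant vector fields of
$G$.
\end{cor}

For commutative rings the second line is the theorem of Hill and
Hopkins \cite{HH} recalled in \cite[2.6]{BHM}, by way of
Theorem~\ref{thm:com}.

\begin{rem}\label{rem:iterated}
In \cite[2.7]{BHM} the first line is conjectured when $K$ acts
trivially on $\mathfrak g$. That hypothesis is unnecessary, because
left invariant vector fields always descend to $K\bs G$. For general
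finite $K$, with normalizer $N$, Conjecture~2.8 of \cite{BHM} proposes
the expression
\[
\int_{N\bs G}\ \int_{K\bs N\times T}X,\qquad T=T_e(N\bs G).
\]
Let $\pi\colon K\bs G\to N\bs G$ be the projection, and let $\oB$ be
the poset of finite disjoint unions of open disks in $N\bs G$. The
preimage of a disk is diffeomorphic to $K\bs N\times T$.
Corollary~\ref{cor:abs} and Theorem~\ref{thm:descent}, the latter for
the trivial group, give
\[
\Phi^KN_e^GX\simeq\hocolim_{U\in\oB}\int_{\pi^{-1}U}X .
\]
This is the proposed formula, with the inner term read as a coefficient
system over $N\bs G$, as in the pushforward formula of \cite{AF}.

The inner term cannot in general be made into a single $N$-framed
algebra by letting $N$ act diagonally on $K\bs N\times T$ through
parallelized embeddings. Indeed, $K$ fixes the base point of this
manifold and acts on its tangent space by the adjoint representation.
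The framing homotopies would give a path of representations of $K$ from
the trivial one to $\mathfrak g$, and this exists only when $K$ acts
trivially on $\mathfrak g$.
\end{rem}

Finally let $G=S^1$ and $H=C_m$. Write $N^{cyc}$ for the relative
cyclic bar construction of \cite[8.2]{ABGHLM} and $\bT$ for the free
associative ring monad. Theorem~5.1 of \cite{BHM} states that for every
associative ring $C_m$-spectrum $R$, there is a natural zigzag of
$S^1$-homotopy equivalences between $N_{C_m}^{S^1}R$ and
$N^{cyc}B(\bT,\bT,R)$. The comparison there with $N^{cyc}R$ itself is
made only at the finite subgroups of $S^1$. For cofibrant rings it
holds at all subgroups.

\begin{cor}\label{cor:circle}
If $R$ is a retract of a cell associative ring $C_m$-spectrum, then
there is a natural zigzag of $S^1$-homotopy equivalences
$N_{C_m}^{S^1}R\simeq N^{cyc}R$. Hence $N^{cyc}$ takes weak
equivalences between such rings to genuine weak equivalences.
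\end{cor}

\begin{proof}
The map $N^{cyc}B(\bT,\bT,R)\to N^{cyc}R$ is a map of tame functors.
When $R$ is free, $B(\bT,\bT,R)\to R$ is a homotopy equivalence through
ring maps. So the first statement follows from
Proposition~\ref{prop:cell}(2). The second follows from
Proposition~\ref{prop:cell}(1) and Theorem~\ref{thm:hi}.
\end{proof}

\end{document}
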